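\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pr}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medbreak}
\newcommand{\subs}[1]{\refstepcounter{subsection}\medskip\noindent{\it\thesubsection.\ #1.}\ }
\newcommand{\subsempty}{\refstepcounter{subsection}\medskip\noindent{\it\thesubsection.}\ }

\title{Morse theory on 3-manifolds with boundary. Level surfaces, exact Morse inequalities and an algorithmic solution of Arnold's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

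\begin{document}
\maketitle

\begin{abstract}
Arnold asked for the least number of critical points of a Morse function with a given germ along the boundary. We give an algorithm that finds this number for every germ on every compact orientable 3-manifold. It also finds all Morse polynomials of extensions and decides whether there is an extension with a prescribed labelled Reeb graph. No such algorithm exists in higher dimensions.
\end{abstract}

\section*{Introduction}

\subsempty Let $M$ be a compact manifold, and let $g$ be the germ along $\d M$ of a function without critical points. Following Pushkar \cite{Pu}, we call $g$ a {\it strong Morse germ} if $f=g|_{\d M}$ is a Morse function with distinct critical values. A critical point of $f$ is {\it outward} if $g$ grows along the outer normal there, and {\it inward} otherwise.

Arnold's problem \cite[Problem 1981-8]{Ar} asks how many critical points a Morse extension of $g$ to $M$ must have. Denote the least number by $\mathcal A(g,M)$. Barannikov \cite{Ba} for a ball, and Pushkar \cite{Pu} in general, found homological lower bounds for it. We determine the number itself in dimension three.

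\medskip
{\it There is an algorithm that computes $\mathcal A(g,M)$ for every compact orientable $3$-manifold $M$ and every strong Morse germ $g$. In particular, one can decide whether $g$ extends to $M$ without critical points.}
\medskip

This follows from two more precise results. Theorem~\ref{main} decides whether there is an extension with a prescribed Reeb graph, order of critical values and topology of level surfaces. Theorem~\ref{poly} gives a finite description of all Morse polynomials of extensions, that is, Morse inequalities which are both necessary and sufficient. From dimension four on, $\mathcal A(g,M)$ is not computable (see \ref{remarks}).

\subs{Level surfaces} We cut $M$ along level surfaces that separate the critical values of $f$. The pieces are cobordisms, and the problem is to minimize the numbers of their handles over infinitely many ways of cutting. The optimal surfaces may be compressible, and compressing them can create new extrema. We therefore compress them and then undo the compressions along other tubes, which can be found effectively and are at least as good as the old ones.

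Two further tools make the search finite. A mountain pass argument divides a cobordism into simpler ones along a nearly normal surface. A shortest path argument shows that nearly normal surfaces of bounded topology form a computable finite list up to homeomorphism.

\subs{Earlier results} Extensions without critical points were studied by Blank and Laudenbach \cite{BL} in dimension two. Curley \cite{Cu} gave a combinatorial criterion in dimension three, which settles the case of the ball; see also Laroche \cite{Lar}. Seigneur \cite{Se} and Iwakura \cite{Iw} obtained further obstructions. Realization of Reeb graphs is studied in \cite{Mic,Kit}.

For a closed 3-manifold of Heegaard genus $h$ we have $\mathcal A=2h+2$. Algorithms for the Heegaard genus of various classes of manifolds are due to Johannson \cite{Jo}, Lackenby \cite{La} and Li \cite{Li}. We need arbitrary cobordisms between surfaces with boundary, and give an independent proof for these.

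Several ideas below are borrowed. Lemma~\ref{disk} is a form of Haken's lemma \cite{CG,Sc}; our proof treats a function as a path of functions, as in \cite{Ba}. Passing handles across a level surface comes from \cite{CG,ST}. Proposition~\ref{pass} is a relative of the almost normal surface theorem of Rubinstein and Stocking \cite{St,Ki}, and its proof uses Dunwoody's tracks \cite{Du}. Proposition~\ref{retri} combines the usual product regions between normal disks with homology bases made of shortest paths, as in \cite{EW}.

\section{Functions on 3-manifolds and triads}

All 3-manifolds are compact and oriented, and all surfaces in them are two-sided. We pass freely between the smooth, PL and topological categories. For a surface $S$ put $\beta(S)=\dim H_*(S;\Z_2)$.

\subs{Triads and their excess}\label{triads} A {\it triad} is a 3-manifold $N$ whose boundary is the union of two surfaces $R_-$, $R_+$, possibly empty, which meet along their common boundary $\gamma$. A handle decomposition of a triad starts from a collar of $R_-$.

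Thicken $\gamma$ to $\gamma\times[0,1]$. Handle decompositions then correspond to Morse functions $N\to[0,1]$ equal to $0$ on $R_-$, to $1$ on $R_+$, and to the projection on $\gamma\times[0,1]$ \cite{Mi}. More generally, a Morse function gives a handle decomposition whenever it has a gradient-like field entering $N$ through $R_-$ and leaving through $R_+$. The descending disks are the cores of the handles.

The {\it excess} of a decomposition with $m_k$ handles of index $k$ is $m_1+m_2-m_0-m_3$. Let $x(N)$ be the least excess. It is additive under disjoint union and symmetric in $R_\pm$. For connected $N$ put $\varepsilon_\pm=1$ if $R_\pm=\varnothing$, and $\varepsilon_\pm=0$ otherwise.

\begin{lemma}\label{vectors}
A connected triad has a decomposition with $m_k$ handles of index $k$ if and only if
\begin{gather*}
m_0\ge\varepsilon_-,\qquad m_3\ge\varepsilon_+,\qquad m_1+m_2-m_0-m_3\ge x(N),\\
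m_0-m_1+m_2-m_3=\tfrac12\bigl(\chi(R_+)-\chi(R_-)\bigr).
\end{gather*}
\end{lemma}
\pr The last right-hand side is $\chi(N,R_-)$, so the conditions are necessary. Cancelling pairs of indices $(0,1)$ and $(2,3)$ preserves the excess. Hence $x(N)$ is attained with $m_0=\varepsilon_-$ and $m_3=\varepsilon_+$. All other solutions are obtained by adding cancelling pairs.\qed

It follows that the connected triads with $x\le0$ are these:
\begin{itemize}
\item $S^3$, with $x=-2$;
\item a ball with one of $R_\pm$ empty, with $x=-1$;
\item products $R_-\times I$, closed manifolds of Heegaard genus one, and the solid torus and $S^2\times I$ with one of $R_\pm$ empty, all with $x=0$.
\end{itemize}

A {\it dividing surface} is a properly embedded surface $S$ with $\d S=\gamma$, together with a decomposition $N=A\cup B$ such that $A\cap B=S$, $R_-\subset A$ and $R_+\subset B$. Its {\it lower part} $A$ and {\it upper part} $B$ are triads, and
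\begin{equation}\label{sub}
x(N)\le x(A)+x(B).
\end{equation}

\subs{Changing a germ}\label{germ} Suppose that $F_1$ and $F_2$ have the same Morse restriction to a compact surface, and that their normal derivatives at each critical point of the restriction are nonzero and of the same sign. Then $F_1$ can be made equal to $F_2$ near the surface without creating critical points. Indeed, take $F_1+\rho(s)(F_2-F_1)$, where $s$ is a normal coordinate and $\rho$ is a cut-off function with small support and small $|s\rho'(s)|$. Near the critical points of the restriction its normal derivative is nonzero, and elsewhere its tangential derivative is nonzero.

\subs{Cutting along disks and spheres} Let $D$ be a properly embedded disk with boundary in the interior of $R_-$. Let $N|D$ be $N$ cut along $D$, with both copies of $D$ added to $R_-$. The same definition applies to $R_+$.

\begin{lemma}\label{disk}
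$x(N|D)=x(N)-1$.
\end{lemma}
\pr A neighbourhood of $D$ is a 2-handle attached to a collar of $R_-$, so $x(N)\le x(N|D)+1$.

For the converse, consider Morse functions $F$ on the triad with excess $x(N)$ and no critical points on $D$, such that $\varphi=F|_D$ is Morse with distinct critical values. Choose one for which $\varphi$ has the fewest critical points. By \ref{germ} we may assume that $F(y,s)=\varphi(y)+s\theta(y)$ near $D=\{s=0\}$. Here $\theta$ vanishes near $\d D$ and is a nonzero constant near each critical point of $\varphi$.

Suppose that $\varphi$ has a saddle. Its Reeb graph is a tree rooted at $\d D$; let $q$ be a saddle farthest from the root. Two of the three edges at $q$ end at extrema, and two of the three go in the same direction. So one of the latter two ends at an extremum $p$. Assume that $p$ is a minimum; the other case is symmetric. Exactly one descending separatrix of $q$ goes to $p$, and the component of $\{\varphi<\varphi(q)\}$ containing $p$ is a disk with no other critical point. We may therefore raise $p$ almost to the level of $q$ and cancel the pair. This gives a path $\varphi_u$, $0\le u\le1$, with $\varphi_0=\varphi$.

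Parametrize the path so that it is flat at the moment of cancellation and the saddle moves smoothly up to that moment. Composing with isotopies of $D$ and of a short interval around $\varphi(q)$, we keep the saddle and its value fixed. Then $\varphi_u=\varphi$ near $\d D$ and near the critical points other than $p,q$. Every remaining critical point of $\varphi_u$ is a nondegenerate minimum or is $q$, and in the latter case $\d_u\varphi_u(q)=0$.

For $|s|\le\eta$ replace $F$ by
$$F'(y,s)=\varphi_{u(s)}(y)+s\theta(y),$$
where $u(s)=1$ near $0$ and $u(s)=0$ near $\pm\eta$. Where $\theta$ is constant, $F'(\cdot,s)$ and $\varphi_{u(s)}$ have the same critical points. At $q$, while it is critical, and at the unchanged critical points, $\d_sF'=\theta\ne0$. For small $\eta$, compactness shows that all other critical points of $F'(\cdot,s)$ are nondegenerate minima. After a small perturbation, the new critical points of $F'$ thus have indices $0$ and $1$. There are equally many of each, since the alternating sum is fixed. So $F'$ has excess $x(N)$, while $F'|_D=\varphi_1$ has fewer critical points. This is a contradiction.

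Hence $\varphi$ has a single critical point $r$, a maximum. Near $r$, replace $s\theta$ by a $C^0$-close function of $s$ with one minimum, at $s=0$, and one nearby maximum. Cut off this change in $y$ where $d\varphi\ne0$. We get a point of index $2$ on $D$ and a point of index $3$ off it. Remove a thin layer $|s|<\delta$ containing only the first. The remaining function has excess $x(N)-1$, and it has a gradient-like field entering through both new faces. So $x(N|D)\le x(N)-1$.\qed

\begin{corollary}\label{sphere}
Cutting along an interior sphere and capping both copies with balls lowers $x$ by $2$.
\end{corollary}
\pr Capping a sphere component of $R_-$ lowers $x$ by exactly $1$. For one inequality regard the cap as a 0-handle. For the other, create a $(0,1)$ pair in the capped manifold and remove its 0-handle.

Now puncture $N$ next to the given sphere, putting the new boundary in $R_-$. Tube the sphere to the puncture, cut along the resulting disk, and cap the two boundary spheres. The total change of $x$ is $1-1-2$.\qed

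\subs{Cuttings}\label{cuttings} Let $g$ be a strong Morse germ along $\d M$; we may assume $M$ connected. Fix regular values $a_0<\dots<a_n$ of $f$ such that $f(\d M)\subset(a_0,a_n)$ and each $L_i=f^{-1}[a_{i-1},a_i]$ contains at most one critical point of $f$.

A {\it cutting} is a decomposition $M=N_1\cup\dots\cup N_n$ into 3-manifolds with $N_i\cap\d M=L_i$, such that $T_i=N_i\cap N_{i+1}$ is a properly embedded surface and $N_i\cap N_j=\varnothing$ for $|i-j|>1$. We denote both the cutting and the surface $\bigcup T_i$ by $T$, and put $T_0=T_n=\varnothing$. Make $N_i$ a triad by setting
$$
(R_-,R_+)=\begin{cases}(T_{i-1},\ T_i\cup L_i)&\text{if $L_i$ contains an outward point,}\\
(T_{i-1}\cup L_i,\ T_i)&\text{otherwise.}\end{cases}
$$
The components of these triads are the {\it pieces} of the cutting.

A Morse extension $F$ of $g$ is {\it adapted} if $F(M)\subset(a_0,a_n)$ and all $a_i$ are regular values. Any Morse extension becomes adapted after a reparametrization of its extreme values and a small perturbation. An adapted extension defines the cutting $N_i=F^{-1}[a_{i-1},a_i]$.

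\begin{proposition}\label{blocks}
Suppose that numbers $m_k(P)$ are assigned to each piece $P$ of a cutting. The following are equivalent.

{\rm(1)} Up to isotopy fixed on $\d M$, the cutting is defined by an adapted extension with $m_k(P)$ critical points of index $k$ in $P$.

{\rm(2)} Each $P$ has a decomposition with $m_k(P)$ handles of index $k$.
\end{proposition}
\pr We treat each $N_i$ separately. Changing the sign of the function exchanges inward and outward points, so assume that $L_i$ has no outward point.

Given $F$, at each point of $L_i$ there is an inward vector on which $dF>0$. A partition of unity gives a gradient-like field entering through $R_-$ and leaving through $R_+$. This proves (2).

Conversely, choose $a'<a_i$ close to $a_i$, and put $R'=T_{i-1}\cup(L_i\cap\{f\le a'\})$. Prescribe the value $a_{i-1}$ on $T_{i-1}$ and $f$ on $L_i$. Extend these values so that they grow rapidly along an inward field transverse to $R'$. We obtain a function without critical points on a collar of $R'$, pinched along $\d R'$, whose inner boundary is the level $a'$. The rest of $N_i$ is a copy of the triad $N_i$, with $\gamma$ thickened to $L_i\cap\{f\ge a'\}$. Place the given handles there, between the levels $a'$ and $a_i$.

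After adjusting collars these functions fit together. The result restricts to $f$, and each critical point of $f$ has the required direction. Now apply \ref{germ}.\qed

\section{Portraits of extensions. Formulation of the Main Theorem}

\subs{Shapes and portraits} The {\it shape} of a cutting is its labelled dual graph. A vertex is a piece $P\subset N_i$, labelled by $i$ and by $P\cap\d M$. An edge is a component of $T$, labelled by its Euler characteristic and its boundary. The shape determines the topological types of $R_\pm(P)$ for every piece.

The {\it portrait} of an adapted extension is the shape of its cutting together with the numbers $m_k(P)$. If the $a_i$ separate all interior and boundary critical values, the portrait records the Reeb graph, the order and indices of the critical points, and the topology of every regular level.

\subs{Main Theorem} The input of our algorithms is a triangulation of $M$ with the $L_i$ as subcomplexes, and the direction of each critical point of $f$. By Proposition~\ref{blocks}, nothing else about $g$ matters.

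\begin{theorem}\label{main}
There is an algorithm which, given a compact orientable $3$-manifold $M$, a strong Morse germ $g$, levels $a_i$ and a labelled graph, decides whether the graph is the portrait of an adapted extension of $g$.
\end{theorem}

We say that a cutting $U$ {\it dominates} a cutting $T$ if their shapes are isomorphic so that $x(P^\circ)\le x(P)$ for every piece $P$ of $T$ and the corresponding piece $P^\circ$ of $U$. The next two theorems are proved in Section~\ref{proofs}.

\begin{theorem}\label{excess}
The number $x(N)$ is computable for every triad $N$.
\end{theorem}

\begin{theorem}\label{finite}
Given $M$, $g$, the levels and a number $\beta$, one can construct a finite list of cuttings such that every cutting $T$ with $\beta(T)\le\beta$ is dominated by a member of the list.
\end{theorem}

\noindent{\it Proof of Theorem~\ref{main}.} The labels determine $\beta(T)$; construct the corresponding list. By Proposition~\ref{blocks}, the graph is a portrait exactly when some cutting of its shape satisfies the conditions of Lemma~\ref{vectors} at every vertex. These conditions pass to a dominating cutting. So it suffices to check them on the list, using Theorem~\ref{excess}.\qed

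\subs{Results used without proof} Besides elementary Morse theory and 3-manifold topology, we use the following facts.

(A) The oriented prime summands of a 3-manifold are unique, up to homeomorphisms fixed on the boundary (Kneser--Milnor, see \cite{He}). One can find algorithmically a system of spheres such that cutting and capping yields irreducible manifolds. In an irreducible triad one can find a compressing disk for $R_\pm$ or establish that there is none \cite[\S4.1]{Ma}.

(B) The orientation-preserving homeomorphism problem for closed oriented 3-manifolds is decidable \cite[Theorem 1.1]{Ku}.

(C) The homeomorphism problem is decidable for pairs $(N,\Gamma)$, where $N$ is orientable and irreducible, $\d N\ne\varnothing$, and $\Gamma\subset\d N$ is a graph with $\d N\setminus\Gamma$ incompressible \cite[\S6.1]{Ma}. (For balls this is elementary.)

By (C), one can decide whether a given PL homeomorphism between the boundaries of irreducible manifolds extends to the manifolds. Take for $\Gamma$ the 1-skeleton of a triangulation of the boundary with no symmetries, and use its image on the other manifold.

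\section{On surfaces in a triangulated manifold}

In this section $N$ has a simplicial triangulation with $\nu$ tetrahedra, and all surfaces have the same boundary $\gamma\subset\d N$. After subdividing, we assume that $\gamma$ is transverse to the 1-skeleton, meets each edge at most once, and has no component inside a triangle.

\subs{Descendants} A {\it descendant} of a surface $S$ is the result of a finite sequence of the following operations:
\begin{enumerate}
\item an isotopy fixed on $\d N$;
\item a compression along a disk $D$ with $D\cap S=\d D$, where $\d D$ may be inessential;
\item the deletion of a sphere bounding a ball whose interior misses the surface.
\end{enumerate}
For a dividing surface, the lower and upper parts are carried along.

These operations can erase everything inside a ball whose boundary misses $S$. Indeed, closed surfaces in a ball compress to spheres, which can be deleted starting from the innermost.

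\subs{Reduced surfaces and chords} A surface in general position is {\it reduced} if it meets every triangle in arcs and every tetrahedron in disks. It is determined by its arcs.

Every $S$ in general position has a reduced descendant $\widehat S$ with the same arcs. To obtain it, compress away the circles in the triangles, compress near the boundary of each tetrahedron until every curve there bounds a disk, and erase the closed components inside tetrahedra.

A {\it chord} of a reduced surface $S$ is a tetrahedron $\Delta$ together with a segment of one of its edges, whose ends are consecutive points of $S$ lying on the same disk of $S\cap\Delta$. We call $S$ {\it nearly normal} if it is reduced and has at most $12$ chords. The {\it weight} of a surface or curve is the number of its points on the 1-skeleton.

\begin{lemma}\label{length}
Let $S$ be reduced, and let $\kappa$ be a curve of $S\cap\d\Delta$. If one side of $\kappa$ in $\d\Delta$ contains $r$ chords of $\Delta$, then $\kappa$ has weight at most $12+2r$.
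\end{lemma}
\pr From each point of $\kappa$ on an edge, follow the edge into this side until it reaches a vertex or returns to $\kappa$. The first happens at most $12$ times. On a returning segment, take a closest pair of points lying on one curve. Any other curve crosses the interval between them an even number of times, hence not at all. So each returning segment contains a chord.\qed

An {\it edge disk} is a disk bounded by an arc of $S$ and a segment of an edge, and otherwise disjoint from $S$ and from the 1-skeleton. Pushing $S$ across it lowers the weight by $2$.

A chord $c$ lies on an interior edge and has an edge disk inside its tetrahedron. Let $S/c$ be the result of pushing across this disk and reducing. On the arcs, we delete the two ends of $c$, join the loose ends in each adjacent triangle, and erase circles. Thus $S/c$ depends only on the segment. By induction on weight, every surface has a reduced descendant without chords.

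Reduced surfaces $S,S'$ differ by a {\it switch} if the arcs of $S'$ are obtained by surgery along an arc $\sigma$ joining two different arcs of $S$ in an interior triangle. In this case {\it one of $S,S'$ descends from the other}. To see this, let $\Delta$ contain $\sigma$. If both ends of $\sigma$ lie on one disk of $S\cap\Delta$, then $\sigma$ and an arc of $S$ bound a disk in $\Delta$. Pushing across it and reducing gives $S'$. Otherwise the surgery merges two curves on $\d\Delta$, and the same argument applies to $S'$ and the dual arc.

\subs{A mountain pass}
\begin{proposition}\label{pass}
Let $\cG$ be the set of descendants of a dividing surface. Let $\cL,\cH\subset\cG$ be disjoint nonempty subsets, each closed under taking descendants. Then some nearly normal member of $\cG$ lies in neither of them.
\end{proposition}
\pr Suppose not. We assign to each reduced $S\in\cG$ a value $\lambda(S)\in\{\cL,\cH\}$ so that:
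\begin{itemize}
\item[(a)] $\lambda(S)$ contains a descendant of $S$;
\item[(b)] $\lambda(S/c)=\lambda(S)$ for every chord $c$;
\item[(c)] $\lambda(S)=\lambda(S')$ if $S,S'\in\cG$ differ by a switch.
\end{itemize}
For a nearly normal $S$, property (a) forces $S\in\lambda(S)$. For other members of $\cG$ in general position put $\lambda(S)=\lambda(\widehat S)$.

If (b) and (c) hold up to some weight, then so does the following:
\begin{itemize}
\item[(d)] $\lambda$ is preserved by isotopies transverse to the 1-skeleton and by pushes across edge disks.
\end{itemize}
Indeed, a generic transverse isotopy changes $\widehat S$ only by switches. An ambient isotopy fixing the 1-skeleton shrinks any edge disk into a triangle. Its segment then gives a chord of $\widehat S$, and (b) applies.

We construct $\lambda$ by induction on weight. If $S$ has no chords, let $\lambda(S)$ be the set containing $S$. Otherwise put $\lambda(S)=\lambda(S/c)$.

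{\it Independence of $c$.} If $S$ is nearly normal, this follows from (a). In general, we claim that chords $c,c'$ give the same value unless they lie on one curve and have four alternating ends. There are three cases. If their segments coincide, then $S/c=S/c'$. If they share exactly one end, choose edge disks meeting only there. Either push straightens the same zigzag of the edge, replacing three intersection points by one. The results are isotopic transversely to the 1-skeleton, and (d) applies. In the remaining case the edge disks can be chosen disjoint. By (d), both values then equal that of the surface pushed across both disks.

Suppose that both values occur. By the claim, all chords of $S$ lie on one curve $\kappa$ in one tetrahedron. Chords with different values lie on opposite sides of $\kappa$, and no two chords share an end. If the two sides contain $r_1$ and $r_2$ chords, Lemma~\ref{length} gives
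$$2r_1+2r_2\le12+2\min(r_1,r_2).$$
So $r_1,r_2\le6$ and $S$ is nearly normal, a contradiction. This proves (a) and (b).

{\it Property (c).} Let the switch be made along $\sigma$. If $S$ and $S'$ have a common chord $c$, then $S/c$ and $S'/c$ coincide or differ by a switch, and induction applies.

Otherwise the switch destroys every chord of $S$. So each chord belongs to one of the two tetrahedra containing $\sigma$, and its ends alternate with those of $\sigma$ on a curve $\kappa$. The side of $\kappa$ containing $\sigma$ then has no chords. By Lemma~\ref{length}, $\kappa$ has weight at most $12$, so it carries at most $6$ chords. Hence $S$ is nearly normal, and by symmetry so is $S'$. One descends from the other, which gives (c).

{\it The function $\lambda$ is constant.} By (d), it is preserved by isotopies that do not cross vertices. It is preserved by compressions, because such an isotopy shrinks the compressing disk into the interior of a tetrahedron, and then $\widehat S$ does not change.

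It is also preserved by deleting a small sphere around a vertex. Such a sphere does not affect chords. After all chords are removed, we have two nearly normal surfaces, one descending from the other.

Moving a sheet across a vertex amounts to tubing it to such a sphere. So $\lambda$ is preserved by all isotopies. Finally, a sphere that is to be deleted can first be shrunk into a tetrahedron. Thus $\lambda$ is constant on $\cG$. But each of $\cL,\cH$ contains a reduced surface without chords, so both values occur.\qed

\subs{A small triangulation containing a given surface} The weight of a nearly normal surface is not bounded in terms of its topology. The next statement replaces such a bound.

\begin{proposition}\label{retri}
Let $S$ be a union of components of a nearly normal surface. Then $N$ has a triangulation with at most $C(\nu+\beta(S))^2$ tetrahedra, which contains $S$ as a subcomplex and subdivides the given triangulation on $\d N$. Here $C$ is an absolute constant.
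\end{proposition}
\pr Put $d=\nu+\beta(S)$.

{\it Step 1. Prisms.} Call a region of a triangle cut along $S$ a {\it rectangle} if it contains no vertex of the triangle and has exactly two arcs of $S$ in its boundary. An innermost arc with both ends on one edge gives a chord. So the nearly normal surface, and hence $S$, has at most $12$ such arcs in a triangle. The tree dual to the arcs therefore has at most $15$ leaves. It follows that the regions of a triangle other than rectangles have $O(1)$ sides in total.

The surface cuts each tetrahedron $\Delta$ into balls. If such a ball meets $\d\Delta$ only in rectangles, these form an annulus, and the ball is a {\it prism} between two disks of $S$. There are $O(\nu)$ other balls. Each has $O(1)$ disks of $S$ in its boundary, since its intersection with $\d\Delta$ has bounded Euler characteristic. Each disk has at most $36$ sides, by Lemma~\ref{length}. So the union $Q$ of these other closed balls has $O(\nu)$ cells. It contains $\d N$.

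Let $\widetilde S=S\times\{+,-\}$ be the set of points of $S$ with a chosen side. Let $\Omega\subset\widetilde S$ be the union of the closed disks facing prisms. Fibre the prisms compatibly by intervals. Exchanging the ends of the fibres is a free involution $\tau$ of $\Omega$. We take it to be simplicial for the barycentric subdivision of the cell structure of $S$.

Make the triangles of this subdivision equilateral with side $1$. Smooth the metric within distance $1/10$ of each interior vertex, in a rotationally symmetric way depending only on the valence. All points of $S$ on one edge of $N$ have the same valence, and the two bases of a prism have the same number of sides. So $\tau$ preserves valences, and hence lengths of paths. By rotational symmetry, each half of an edge is a shortest path in $S$.

{\it Step 2. Short arcs.} Let $Z_0$ be the union of $Q\cap S$ and one vertex of each component of $S$. Put
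$$\widetilde Z_0=Z_0\times\{+,-\},\qquad Z=\widetilde Z_0\cup\tau(\widetilde Z_0\cap\Omega).$$
Then $Z$ has $O(d)$ simplices, and $\widetilde S\setminus Z$ is $\tau$-invariant. Both lifts of $S\setminus Z_0$ lie in $\Omega$.

Call an arc {\it short} if it is a shortest path in $\Omega$ between its ends and its interior misses $\widetilde Z_0$. {\it The projections to $S$ of the interiors of two short arcs have connected or empty intersection.} Indeed, take two common points. The two subarcs between them lie in $S\setminus Z_0$, so either can be substituted for the other. They therefore have equal length, and the substitution gives another shortest path. This path has no corner, since the metric is smooth. So the two subarcs coincide.

Join each end of each half-edge outside $Z$ to $Z$ by a shortest path. Every such half-edge then extends to a path with ends on $Z$. This path consists of at most three short arcs, whose interiors miss $Z$. These paths generate $H_1(\widetilde S,Z;\Z_2)$, which has dimension $O(d)$. Choose a basis among them. Let $G$ be the union of $Z$, the chosen paths and their images under $\tau$. The images also consist of short arcs.

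The exact sequence of the triple gives $H_1(\widetilde S,G;\Z_2)=0$. By duality, $H^1(\widetilde S\setminus G;\Z_2)=0$. Since $G$ meets every component of $\widetilde S$, its complement consists of open disks.

{\it Step 3. Cells.} Let $\overline G$ be the projection of $G$ to $S$. Outside $Z_0$, its 1-skeleton is the projection of $O(d)$ short arcs, including the half-edges of $Z$. By Step~2, $\overline G$ has $O(d^2)$ cells. Over each component of $S$ both sheets of $G$ are connected, and their projections meet in $Z_0$. So $S\setminus\overline G$ also consists of open disks.

The cells of $G$ and the complementary disks give a $\tau$-invariant cell structure on $\Omega$. No cell is invariant, because $\tau$ is free. Now decompose $N$ as follows. On $S$ use the cells determined by $\overline G$. For each pair of cells of $\Omega$ exchanged by $\tau$, use the union of the open fibres joining them. On the rest of $Q$ keep the old cells.

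This presents $N$ as a union of polyhedral balls glued along faces, with $O(d^2)$ edges in total, counted with multiplicity. Two barycentric subdivisions give the required triangulation.\qed

\begin{corollary}\label{list}
Let $N$ be irreducible. Given $\beta$, one can construct a finite list of surfaces in $N$ with the following property. Every $S$ as in Proposition~\ref{retri} with $\beta(S)\le\beta$ is carried to a member of the list by an orientation-preserving homeomorphism fixed on $\d N$.
\end{corollary}
\pr Enumerate the oriented triangulated pairs $(N',S')$ within the bound, with all combinatorial identifications of $(\d N',\d S')$ with a subdivision of $(\d N,\gamma)$. By (A), (B) and (C), we can keep exactly those for which the identification extends to an orientation-preserving homeomorphism $N'\to N$. Find such a homeomorphism by searching through subdivisions, and record the image of $S'$.\qed

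\section{The proofs of Theorems \ref{excess} and \ref{finite}}\label{proofs}

\subs{Dividing a triad into simpler ones}
\begin{proposition}\label{divide}
Let $N$ be a connected irreducible triad with incompressible $R_\pm$ and $x(N)\ge1$. Then it has a dividing surface $S$, which is a union of components of a nearly normal surface, such that:

{\rm(1)} $x(A)+x(B)=x(N)$;

{\rm(2)} every component $Y$ of $A$ or $B$ has $x(Y)<x(N)$;

{\rm(3)} $\beta(S)\le 2x(N)+4-\chi(\d N)$.
\end{proposition}
\pr Take a decomposition of excess $x(N)$, ordered by index. Let $H$ be the dividing surface between the handles of index $1$ and $2$, and let $\cG$ be the set of its descendants.

Property (1) holds for $H$, and it passes to descendants. Indeed, a compression lowers $x$ by $1$ on one side, by Lemma~\ref{disk}, and adds a 1- or 2-handle to the other side. Deleting a sphere removes a ball, with $x=-1$, from one side and adds a 0- or 3-handle to the other. So the sum never increases, and by (\ref{sub}) it cannot decrease.

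Since $N$ is irreducible and is not $S^3$, each sphere bounds a unique ball. Balls bounded by disjoint spheres are disjoint or nested. For $S\in\cG$, let $S^\flat$ be the descendant obtained by erasing all sphere components together with the contents of their balls. Let $\cL$ consist of those $S\in\cG$ for which the lower part of $S^\flat$ is a disjoint union of a collar of $R_-$ and some solid tori. Define $\cH$ in the same way, using the upper part and $R_+$.

Compressing $H$ completely to either side shows that these sets are nonempty. They are disjoint by (\ref{sub}), since $x(N)\ge1$. The next two observations show that $\cL$ is closed under descendants; the case of $\cH$ is symmetric.

First, {\it if $S'$ descends from $S$, then $S'^\flat$ descends from $S^\flat$.} It suffices to consider a compression along a disk $D$. Let $S''$ be $S^\flat$ compressed along $D$ if $\d D\subset S^\flat$, and let $S''=S^\flat$ otherwise. Every component of $S'$ outside $S''$ lies in a closed ball bounded by a sphere of $S'$. This needs comment only when an outermost sphere is compressed from outside. Then one of the two new balls contains the old one, since $N\ne S^3$. So $S'^\flat$ is obtained from $S''$ by erasing the contents of some balls.

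Second, the following property passes to descendants: {\it the lower part is obtained by removing open balls from a disjoint union of a collar of $R_-$, solid tori and $3$-spheres.} It clearly survives cutting along a disk, deleting a sphere, and attaching a 2-handle along an inessential curve. A 2-handle cannot be attached to the collar along an essential curve, since $R_-$ is incompressible. Attaching one essentially to a solid torus gives a punctured closed manifold of genus at most one. This manifold is a connected summand of $N$. It is $S^3$, because $N$ is irreducible and $x(N)\ge1$.

Proposition~\ref{pass} now gives a nearly normal $S_1\in\cG\setminus(\cL\cup\cH)$. Put $S=S_1^\flat$. It has no spheres. By the list in \ref{triads}, a component of $A$ with $x\le0$ is a product or a solid torus, and has $x=0$. Since $S_1\notin\cL$, we get $x(A)\ge1$. Similarly $x(B)\ge1$, and (2) follows from (1).

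The surface $H$ is connected, and $\chi(H)=\chi(\d N)/2-x(N)$. Let it have genus $h$ and $l$ boundary curves. The total genus of $S$ is at most $h$, so $\beta(S)\le4h+l\le4-2\chi(H)$. This is (3).\qed

\subs{Proof of Theorem \ref{excess}} By induction on $k\ge0$ we describe a procedure which, for a connected triad $N$, returns $x(N)$ if $x(N)\le k$ and otherwise reports that $x(N)>k$. Running it for $k=0,1,\dots$ proves the theorem.

Using (A), cut along spheres and cap, and then cut along compressing disks of $R_\pm$ as long as possible. By Lemma~\ref{disk} and Corollary~\ref{sphere}, $x(N)$ is determined by the values of $x$ on the resulting components. None of these values exceeds $x(N)$, because a connected triad has $x\ge-2$, and $x\ge-1$ if it has boundary. So we may assume that $N$ is irreducible with incompressible $R_\pm$.

Use (B) and (C) to test whether $N$ is on the list in \ref{triads}. Only finitely many lens spaces have the homology of $N$, so this is a finite test. It settles the case $x(N)\le0$, and thus the case $k=0$.

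Otherwise apply Corollary~\ref{list} with $\beta=2k+4-\chi(\d N)$. Make the listed surfaces into dividing surfaces in all possible ways. Run the procedure for $k-1$ on the components of their lower and upper parts. Whenever all the values are returned, record $x(A)+x(B)$. Every recorded number is at least $x(N)$, by (\ref{sub}). If $x(N)\le k$, one of them equals $x(N)$, by Proposition~\ref{divide}. So return the least recorded number if it exists and is at most $k$, and report $x(N)>k$ otherwise.\qed

\subs{Incompressible cuttings} We return to the notation of \ref{cuttings}. A cutting $T$ is {\it incompressible} if, for every disk $D$ with $D\cap T=\d D$, the curve $\d D$ bounds a disk in $T$. Sphere components are allowed, and $M$ may be reducible.

\begin{lemma}\label{incomp}
Given $\beta$, one can construct a finite list containing every incompressible cutting with $\beta(T)\le\beta$, up to homeomorphisms fixed on $\d M$.
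\end{lemma}
\pr It suffices to list the surfaces, since each comes from finitely many cuttings. Their boundary $\bigcup f^{-1}(a_i)$ is fixed.

Suppose first that $M$ is irreducible and $T$ has no spheres. Pass to a reduced descendant without chords. Each compression on the way only splits off a sphere. Its ball contains no components other than spheres, by incompressibility. So $T$ is isotopic to a union of components of this descendant, and Corollary~\ref{list} applies.

In general let $T^*$ be $T$ without its spheres. Consider systems $\Sigma$ of disjoint spheres, missing $T^*$ and containing the spheres of $T$, such that cutting along $\Sigma$ and capping makes the complement of $T^*$ irreducible. Choose a minimal one. Let $\widehat M$ be $M$ cut along $\Sigma$ and capped. The surface $T^*$ is incompressible in $\widehat M$. An innermost circle argument shows that the components of $\widehat M$ are irreducible.

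Form the connected graph whose vertices are these components and whose edges are the spheres of $\Sigma$. By (A), the vertices other than $S^3$ are the irreducible summands of $M$, and the first Betti number of the graph is the number of summands $S^2\times S^1$. A vertex $S^3$ misses $T^*$. By minimality, each edge at it is a loop or a sphere of $T$. So there are at most $2\beta+1$ such vertices, and the graph belongs to a computable finite set.

The first case lists the possibilities for $T^*$ in each summand. To recover $(M,T)$, it remains to choose the graph, the complementary region containing each capping ball, and the edges belonging to $T$. There are finitely many choices. Each gives a manifold homeomorphic to $M$ relative to the boundary, and a homeomorphism can be found by search.\qed

\subs{Undoing a compression} Compressing a cutting along a disk in a piece gives another cutting: a neighbourhood of the disk is transferred to the adjacent piece. The inverse operation adds a tube, and there are infinitely many tubes to choose from. The next lemma shows that finitely many suffice.

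\begin{lemma}\label{undo}
From a cutting $U$ one can construct a finite set of cuttings $\mathcal U(U)$ with the following property. If $T'$ is obtained from $T$ by one compression and $U$ dominates $T'$, then a member of $\mathcal U(U)$ dominates $T$.
\end{lemma}
\pr We treat disks $D\subset N_{i+1}$ with $\d D\subset T_i$. The other case is symmetric and gives the other half of $\mathcal U(U)$.

For a triad $P$ let $y(P)$ be the least value of $m_2-m_3$. Then $x(P)=2y(P)-\chi(P,R_-)$. So $y$ is computable and can replace $x$ in the definition of domination. If $P$ is connected and $R_+(P)$ has $r\ge1$ components, then $y(P)\ge r-1$. Indeed, after the 3-handles are cancelled, the dual 1-handles must connect these components.

{\it Construction.} Take a piece $P^\circ$ of $U$ and two components $e,e'$ of the surface $U$, possibly equal, lying in $R_+(P^\circ)$. Let $r$ be the number of components of $R_+(P^\circ)$. Put
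$$
k=\begin{cases}y(P^\circ)&\text{if $e,e'$ lie in different components of $R_+(P^\circ)$,}\\
\max(y(P^\circ),r)&\text{otherwise.}\end{cases}
$$
Choose a decomposition of $P^\circ$ with no 3-handles and exactly $k$ handles of index $2$. Read upside down, it begins with a collar of $R_+$ and $k$ handles of index $1$. These form a connected graph with $r$ vertices, which has a cycle in the second case. So after handle slides one of these handles has one foot on $e$ and the other on $e'$.

Extend its core across the collar to an arc $\alpha$. Drilling out $\alpha$ absorbs this handle into the collar of the tubed surface. Hence
\begin{equation}\label{drill}
y(P^\circ\setminus\alpha)\le k-1,
\end{equation}
where $P^\circ\setminus\alpha$ denotes the drilled triad. An arc from $e$ to $e'$ satisfying (\ref{drill}) can be found by enumerating PL arcs and using Theorem~\ref{excess}. Transfer a neighbourhood of this arc to the pieces above $P^\circ$, and put the resulting cutting into $\mathcal U(U)$. Do this once for each triple $(P^\circ,e,e')$.

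{\it Verification.} Let $Y$ be the piece of $T$ containing $D$, and let $P$ be the piece below $\d D$. In $T'$ they are replaced by $Y|D$ and by a piece $P'$, which is $P$ with a 2-handle attached. The cocore of this handle joins two components of $T'$. Let $(P^\circ,e,e')$ be the corresponding triple in $U$. The cutting constructed from it has the shape of $T$, since adding a tube changes the two isomorphic shapes in the same way. Only two of its pieces need to be checked.

Let $Y^\circ$ be the piece containing the tube. Cutting it along a meridian disk of the tube gives the pieces of $U$ that correspond to $Y|D$. By Lemma~\ref{disk},
$$x(Y^\circ)\le x(Y|D)+1=x(Y).$$

For the drilled piece, note that $y(P^\circ)\le y(P')\le y(P)+1$. If $e,e'$ lie in one component of $R_+(P^\circ)$, then $R_+(P)$ also has $r$ components, so $r\le y(P)+1$. In both cases $k\le y(P)+1$, and (\ref{drill}) gives $y(P^\circ\setminus\alpha)\le y(P)$.\qed

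\subs{Proof of Theorem \ref{finite}} Consider the sum of $(2-\chi)^2$ over the components of $T$. It is at most $\beta^2$. A compression along an essential curve lowers this sum and raises $\beta(T)$ by at most $2$. So at most $\beta^2$ compressions turn $T$ into an incompressible cutting $T'$ with $\beta(T')\le\beta+2\beta^2$.

Take the list of Lemma~\ref{incomp} for this bound. Enlarge it $\beta^2$ times, each time adding $\mathcal U(U)$ for all its members $U$. By Lemma~\ref{undo}, a member of the final list dominates $T$. This proves Theorem~\ref{finite} and completes the proof of Theorem~\ref{main}.\qed

\section{Morse polynomials of extensions and Arnold's problem}

\subs{Exact Morse inequalities} The Morse polynomial of an extension is $\sum m_kt^k$, where $m_k$ counts its interior critical points of index $k$.

\begin{theorem}\label{poly}
Given a compact connected orientable $3$-manifold $M$ and a strong Morse germ $g$, one can construct a finite set of polynomials $\mathcal P(g,M)$ with the following property. The Morse polynomials of extensions of $g$ are exactly the polynomials
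$$P(t)+(1+t)K(t),$$
where $P\in\mathcal P(g,M)$ and $K$ has degree at most $2$ and nonnegative integer coefficients. In particular, the number
$$\mathcal A(g,M)=\min_{P\in\mathcal P(g,M)}P(1)$$
is computable.
\end{theorem}

Let $b$ be the number of critical points of $f$. Put $\delta_0=0$ if the global minimum of $f$ is inward, and $\delta_3=0$ if its global maximum is outward. In all other cases, including $\d M=\varnothing$, let the corresponding number be $1$. Clearly every extension has $m_0\ge\delta_0$ and $m_3\ge\delta_3$.

\begin{lemma}\label{extrema}
{\rm(1)} Some extension has $m_0=\delta_0$ and $m_3=\delta_3$.

{\rm(2)} If an extension has $m_0>b+1$, then its Morse polynomial minus $1+t$ is also the Morse polynomial of an extension. If $m_3>b+1$, the same holds with $t^2+t^3$.
\end{lemma}
\pr (1) The closed case is standard. Otherwise choose the levels so that each $L_i$ contains a critical point, and take a cutting with the fewest pieces.

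Suppose that some $N_i$ is disconnected. Join two of its components by a simple path in the shape. The label $i$ has a local extremum at an inner vertex $P$ of this path. The two neighbours of $P$ are distinct components of one $N_j$. Joining them by a tube through $P$ lowers the number of pieces, a contradiction.

So all $N_i$ are connected. Only $N_1$ can have $R_-=\varnothing$, and it does exactly when $\delta_0=1$. The same holds for $N_n$, $R_+$ and $\delta_3$. Apply Lemma~\ref{vectors} and Proposition~\ref{blocks}.

(2) Lower all interior minima below the values of $f$. Take a generic descending pseudo-gradient as in \cite{Lau}. It points into $M$ along $\d M$, except near the inward critical points, where it is tangent. Its zeros are the interior and the inward critical points, and its Morse complex computes $H_*(M)$. So its zeros of index $0$ and $1$ are the vertices and edges of a connected graph.

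Remove the edges given by inward saddles. At most $b+1$ components remain, so one of them contains a simple path joining two interior minima. We may assume that all inner vertices of the path are inward minima.

If there are any, let $v$ be the highest. Lower the two adjacent saddles of the path to levels just above $f(v)$, and slide the higher one over the lower one. Make the slide along an arc that avoids the other separatrices. The new edge bypasses $v$, so the path becomes shorter. Eventually an interior saddle joins two distinct interior minima, and it cancels with the higher one. All these changes are supported in the interior of $M$. For maxima, change the sign of the function.\qed

\noindent{\it Proof of Theorem~\ref{poly}.} Passing an interior or boundary critical point changes $\beta$ of a level surface by at most $2$. An adapted extension with $m$ critical points therefore has $\beta(T_i)\le2(m+b)$ for all $i$, and its portrait belongs to a computable finite set. By Theorem~\ref{main}, we can decide whether a given polynomial is the Morse polynomial of an extension.

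The alternating sum of the $m_k$ depends only on $g$ and $M$. It equals $\chi(M)$ minus the sum of $(-1)^{\rm index}$ over the inward points. Also, a cancelling pair of any two adjacent indices can be added to any extension.

Consider the pairs $(m_0,m_3)$ with $\delta_0\le m_0\le b+1$ and $\delta_3\le m_3\le b+1$. Each occurs for some extension, by Lemma~\ref{extrema}(1). For each pair, test $m_1=0,1,\dots$ until a Morse polynomial is found. Let $\mathcal P(g,M)$ consist of these polynomials. All polynomials in the statement then occur.

Conversely, by Lemma~\ref{extrema}(2), subtracting nonnegative multiples of $1+t$ and $t^2+t^3$ turns any Morse polynomial into one with $m_0,m_3\le b+1$. That polynomial exceeds a member of $\mathcal P(g,M)$ by a nonnegative multiple of $t+t^2$.\qed

\subs{Remarks}\label{remarks} Three is the highest dimension in which these theorems can hold. For every $n\ge4$, Markov's construction \cite{Mar} gives a computable sequence of closed $n$-manifolds, each either a connected sum of copies of $S^2\times S^{n-2}$ or not simply connected, with no algorithm to tell which. Since homology is computable, we may keep only those with $H_1=0$. The least number of critical points then equals the sum of the Betti numbers exactly in the first case. So $\mathcal A$ is not computable in dimension $n$.

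No estimate depending only on homological data can replace Theorem~\ref{poly}, since homology 3-spheres have arbitrarily large Heegaard genus.

Our algorithm depends on geometrization through (B), and we claim no useful bound on its running time. Non-orientable manifolds are not treated here.

\begin{thebibliography}{99}
\bibitem{Ar} V.~I.~Arnold, {\it Arnold's Problems}, Springer and Phasis, 2004.
\bibitem{Ba} S.~A.~Barannikov, The framed Morse complex and its invariants, {\it Adv. Soviet Math.} 21 (1994), 93--115.
\bibitem{BL} S.~Blank, F.~Laudenbach, Extension \`a une vari\'et\'e de dimension 2 d'un germe de fonction donn\'e au voisinage du bord, {\it C. R. Acad. Sci. Paris} 270 (1970).
\bibitem{CG} A.~Casson, C.~Gordon, Reducing Heegaard splittings, {\it Topology Appl.} 27 (1987), 275--283.
\bibitem{Cu} C.~Curley, Non-singular extensions of Morse functions, {\it Topology} 16 (1977), 89--97.
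\bibitem{Du} M.~J.~Dunwoody, The accessibility of finitely presented groups, {\it Invent. Math.} 81 (1985), 449--457; Patterns and tracks, arXiv:2601.13861.
\bibitem{EW} J.~Erickson, K.~Whittlesey, Greedy optimal homotopy and homology generators, {\it Proc. SODA} (2005), 1038--1046.
\bibitem{He} J.~Hempel, {\it 3-Manifolds}, Princeton University Press, 1976.
\bibitem{Iw} K.~Iwakura, Gluing $\partial$-Morin maps on manifolds with boundary and its applications, arXiv:2609.14403.
\bibitem{Jo} K.~Johannson, {\it Topology and Combinatorics of 3-Manifolds}, Lecture Notes in Math. 1599, Springer, 1995.
\bibitem{Ki} S.~King, Almost normal Heegaard surfaces, arXiv:math/0303377.
\bibitem{Kit} N.~Kitazawa, Realization problems of graphs as Reeb graphs of Morse functions with prescribed preimages, arXiv:2108.06913.
\bibitem{Ku} G.~Kuperberg, Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization, {\it Pacific J. Math.} 301 (2019), 189--241.
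\bibitem{La} M.~Lackenby, An algorithm to determine the Heegaard genus of simple 3-manifolds, {\it Algebr. Geom. Topol.} 8 (2008), 911--934.
\bibitem{Lar} C.~Laroche, Extending a Morse function to a non-orientable 3-manifold, arXiv:1709.03328.
\bibitem{Lau} F.~Laudenbach, A Morse complex on manifolds with boundary, {\it Geom. Dedicata} 153 (2011), 47--57.
\bibitem{Li} T.~Li, An algorithm to determine the Heegaard genus of a 3-manifold, {\it Geom. Topol.} 15 (2011), 1029--1106.
\bibitem{Mar} A.~A.~Markov, Insolubility of the problem of homeomorphy, {\it Proc. ICM 1958}, Cambridge University Press, 1960, 300--306.
\bibitem{Ma} S.~Matveev, {\it Algorithmic Topology and Classification of 3-Manifolds}, 2nd ed., Springer, 2007.
\bibitem{Mic} \L.~P.~Michalak, Combinatorial modifications of Reeb graphs and the realization problem, arXiv:1811.08031.
\bibitem{Mi} J.~Milnor, {\it Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.
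\bibitem{Pu} P.~E.~Pushkar, Morse theory on manifolds with boundary I, arXiv:1912.06437.
\bibitem{Sc} M.~Scharlemann, A strong Haken's theorem, arXiv:2003.08523.
\bibitem{ST} M.~Scharlemann, A.~Thompson, Thin position for 3-manifolds, {\it Contemp. Math.} 164 (1994), 231--238.
\bibitem{Se} V.~Seigneur, Extending functions from a neighborhood of the sphere to the ball, arXiv:1805.06840.
\bibitem{St} M.~Stocking, Almost normal surfaces in 3-manifolds, {\it Trans. Amer. Math. Soc.} 352 (2000), 171--207.
\end{thebibliography}

\end{document}
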